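\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
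\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title[$\Cst$-envelopes over locally compact monoids]{$\Cst$-envelopes of tensor algebras of product systems over locally compact monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a locally compact cancellative monoid with a Haar measure, and let $\E$ be a continuous product system of $\Cst$-correspondences over $P$. We do not assume that $P$ embeds in a group. We define a reduced covariance algebra of $\E$ from an explicit decreasing net of submodules of the Fock space, and we prove that it is the $\Cst$-envelope of the tensor algebra. The norm of an element of the Toeplitz algebra modulo the Shilov ideal is the limit of the norms of its restrictions to these submodules. For submonoids of discrete groups this recovers a theorem of Sehnem. For discrete $P$ we also obtain a co-universal property that involves no matrix norms: the $\Cst$-envelope is a quotient of the $\Cst$-algebra generated by any representation of $\E$ that is contractive and bounded below on the tensor algebra. In this case the Shilov ideal is the largest ideal whose sum with the tensor algebra is direct and closed.
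\end{abstract}

\maketitle

\section{Introduction}

The creation operators on the Fock space of a $\Cst$-correspondence generate a $\Cst$-algebra, the Toeplitz algebra, and a closed non-selfadjoint algebra, the tensor algebra. By work of Muhly and Solel \cite{MS}, completed by Katsoulis and Kribs \cite{KK}, the $\Cst$-envelope of the tensor algebra is the Cuntz--Pimsner algebra. The envelope, whose existence rests on an abstract theorem of Hamana \cite{Ham}, is thus described by relations that can be read off from the correspondence.

One may ask for such a description when $\E=(\E_p)_{p\in P}$ is a product system over a monoid \cite{Fow}. Dor-On and Katsoulis found it for compactly aligned systems over abelian lattice orders \cite{DK}. Dor-On, Kakariadis, Katsoulis, Laca and Li computed an equivariant version of the envelope for compactly aligned systems over right LCM submonoids of groups \cite{DKKLL}. Sehnem then settled the case of an arbitrary submonoid of a discrete group $G$ \cite[Theorem~5.1]{Seh22}. She proved that the envelope is the reduced version of the covariance algebra of \cite{Seh19}, so that it carries the gauge coaction of $G$. The covariance relations are encoded in a decreasing net of submodules $\E_F$ of the Fock space, indexed by the finite subsets of $G$.

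Kakariadis developed a Fock space approach to these relations in \cite{Kak}. Brix, Bruce and Dor-On gave another proof of Sehnem's theorem by showing that normal coactions of discrete groups extend to $\Cst$-envelopes \cite{BBD}. They also computed the envelope, with scalar coefficients, for groupoid-embeddable categories and for cancellative right LCM monoids.

These arguments depend on discreteness. Yet product systems first arose over $[0,\infty)$, where their Toeplitz algebras were studied by Arveson \cite{Arv} and Hirshberg \cite{Hir}, and subsemigroups of locally compact groups lead to Wiener--Hopf algebras \cite{MR}. In such settings the Fock space has no vacuum vector, and there is no conditional expectation on which to base the proof in \cite{Seh22}. The duality argument of \cite{BBD} uses that envelopes commute with reduced crossed products, which for locally compact groups is proved in \cite{DT} under an additional hypothesis; see also the discussion in \cite{Par}. If the monoid does not embed in a group, the gauge coaction itself is unavailable.

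Our main goal is to remove both discreteness and the ambient group from Sehnem's theorem. We work over a \emph{Haar monoid} $P$ (Definition~\ref{def:haar}). This class contains all discrete cancellative monoids, all closed submonoids with dense interior of locally compact groups, and covering monoids of the latter. The finite subsets of $G$ are replaced by \emph{heights}, which are bounded, uniformly continuous functions $m$ on $P$ that increase under right multiplication. A vector $\xi\in\E_r$ is \emph{$m$-stable} if $m(ry)\leq m(r)+1$ whenever $\xi\E_y\neq\{0\}$. The sections with $m$-stable values span a submodule $\E_m^+$ of the Fock space. Theorem~\ref{thm:main} states that the quotient map $q$ from the Toeplitz algebra $\T_\lambda(\E)$ onto the envelope of the tensor algebra $\T_\lambda(\E)^+$ satisfies
\[
\|q(b)\|=\inf_m\|b|_{\E^+_m}\|\qquad\text{for all }b\in\T_\lambda(\E).
\]
No separability, amenability, exactness or faithfulness is assumed. For submonoids of discrete groups we recover the modules $\E_F$ and Sehnem's theorem (Corollary~\ref{cor:group}).

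The proof has two parts. In Section~\ref{sec:stable} we show that every $\E^+_m$ determines the matrix norms of the tensor algebra. The definition of $\E_m^+$, and the idea of testing an operator on vectors that its factors send to creation vectors, are modelled on \cite{Seh19,Seh22}. For nondiscrete $P$ the exact identities used there fail, and Section~\ref{sec:cp} replaces them by an estimate. If a unital completely positive map $\Phi$ fixes the tensor algebra, then its failure to be multiplicative is controlled by operators $\Phi(m)-m$, where the height $m$ acts by multiplication. A spectral argument shows that these are small on stable vectors.

In Section~\ref{sec:co-universal} we strengthen Sehnem's theorem in a second direction. By definition, the envelope is co-universal for completely isometric embeddings. For discrete $P$ we prove that it is co-universal for all representations of $\E$ that are contractive and bounded below on the tensor algebra (Theorem~\ref{thm:banach}). So a quotient of the Toeplitz algebra is either completely isometric on the tensor algebra or not even bounded below on it. We do not know whether this dichotomy holds for all nondiscrete Haar monoids.

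\section{Background}

\subsection{Operator algebras and their $\Cst$-envelopes}
Let $\mathcal A$ be a closed subalgebra of a $\Cst$-algebra $B$ that generates $B$. A closed two-sided ideal $I$ of $B$ is a \emph{boundary ideal} if $B\to B/I$ is completely isometric on $\mathcal A$. There is a largest boundary ideal, the \emph{Shilov ideal}, and the quotient by it is the \emph{$\Cst$-envelope} $\Cenv(\mathcal A)$; see \cite{Ham} and \cite[Section~4.3]{BLM}. We use two further facts. A contractive approximate identity for $\mathcal A$ is also one for $B$ \cite[Section~2.1]{BLM}. A completely isometric homomorphism of a nonunital operator algebra extends to a completely isometric unital homomorphism of its unitisation \cite{Mey}.

\subsection{Haar monoids}

\begin{defn}\label{def:haar}
A \emph{Haar monoid} is a locally compact Hausdorff topological monoid $P$, with identity $e$, together with a Radon measure $\mu$ of full support, such that:
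\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $P$ is left and right cancellative, and the map $(p,r)\mapsto(p,pr)$ on $P\times P$ is proper;
\item there is a continuous function $\Delta\colon P\to(0,\infty)$ with $\mu(pC)=\mu(C)$ and $\mu(Cp)=\Delta(p)\mu(C)$ for all $p\in P$ and all compact $C\subset P$.
\end{enumerate}
\end{defn}

We write $dp$ for $d\mu(p)$. By (H1) the set $\{(p,s):s\in pP\}$ is closed, and the solution $p^{-1}s$ of $pr=s$ is a continuous function on it.

\begin{ex}
A discrete cancellative monoid with counting measure is a Haar monoid. So is a closed submonoid with dense interior of a locally compact group, with left Haar measure. The class is closed under finite products, so it contains nondiscrete monoids that embed in no group. It is also closed under central coverings: if a discrete central group of units $Z$ acts freely and properly on a locally compact monoid $P$ and $P/Z$ is a Haar monoid, then so is $P$, with the lifted measure. This applies to the coverings of Ol'shanski\u{\i} semigroups studied in \cite{HN}.
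\end{ex}

From now on $P$ is a Haar monoid.

\begin{lem}\label{lem:haar}
Let $K\subset P$ be compact and let $U$ be a compact neighbourhood of $e$.
\begin{enumerate}
\item The maps $p\mapsto1_{pK}$ and $p\mapsto1_{Kp}$ are continuous into $L^1(\mu)$.
\item Given $p_0\in P$, we have $Up\cap Up_0\neq\emptyset$ for all $p$ near $p_0$.
\item The function $\kappa(p)=\mu\{s\in K:p\in sU\}$ is positive almost everywhere on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an open set $O\supset Kp_0$ whose measure is close to $\mu(Kp_0)$. For $p$ near $p_0$ we have $Kp\subset O$, and $\mu(Kp)=\Delta(p)\mu(K)$ is close to $\mu(Kp_0)$. This proves (1) for right translates, and left translates are similar. Part (2) follows because $\mu(Up_0)>0$.

For (3), let $C\subset K$ be a compact set on which the Borel function $\kappa$ vanishes. By Fubini's theorem and (H2),
\[
0=\int_C\kappa(p)\,dp=\int_K\int_U1_C(su)\,du\,ds=\int_U\Delta(u)^{-1}\mu(Ku\cap C)\,du .
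\]
The last integrand is continuous by (1), and it equals $\mu(C)$ at $u=e$. Since $\mu$ has full support, $\mu(C)=0$.
\end{proof}

\subsection{Product systems}
Let $A$ be a $\Cst$-algebra. As in \cite{Seh22}, left actions on correspondences are nondegenerate. A \emph{product system} over $P$ is a family $(\E_p)_{p\in P}$ of correspondences over $A$, with $\E_e=A$, and an associative multiplication that induces isomorphisms $\E_p\otimes_A\E_r\cong\E_{pr}$. Multiplication by $\E_e$ is given by the module actions. The system is \emph{faithful} if all left actions are injective. It is \emph{continuous} if $\E=\bigsqcup_p\E_p$ is a Banach bundle over $P$ in the sense of \cite{FD}, with continuous multiplication and inner product. For discrete $P$ this is no restriction. We fix a continuous product system $\E$.

Let $C_c(\E)$ be the space of compactly supported continuous sections. A continuous section over a compact set extends to an element of $C_c(\E)$ with the same supremum norm \cite[Chapter~II]{FD}. We call a section \emph{elementary} if it is continuous on some compact set, called a \emph{carrier}, and vanishes outside that set. For $t=1,2$ let $L^t(\E)$ be the completion of $C_c(\E)$ in the norm $(\int\|f(p)\|^t\,dp)^{1/t}$. It contains the elementary sections.For $\eta\in\E_p$ and $\xi\in\E_{pr}$, define $\eta^*\xi\in\E_r$ by continuous linear extension of $\eta^*(\xi_1\xi_2)=\ip{\eta}{\xi_1}\xi_2$. Then $(\eta^*\xi)\zeta=\eta^*(\xi\zeta)$ for $\zeta\in\E$. For a section $f$ set
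\[
(\eta f)(pr)=\eta f(r),\qquad(f\eta)(rp)=f(r)\eta,\qquad(\eta^*f)(r)=\eta^*f(pr),
\]
where the first two sections vanish outside $pP$ and $Pp$, respectively.

\begin{lem}\label{lem:cont}
Let $t\in\{1,2\}$. If $f$ is elementary, then so are $\eta f$, $f\eta$ and $\eta^*f$, and the maps $\eta\mapsto\eta f$ and $\eta\mapsto f\eta$ are continuous from $\E$ to $L^t(\E)$. If $f,g\in C_c(\E)$, then $p\mapsto g(p)^*f$ is continuous from $P$ to $L^t(\E)$.
\end{lem}

\begin{proof}
Let $f,g\in C_c(\E)$ and $\eps>0$. Near any point of $P\times P$, the vector $f(pr)$ is within $\eps$ of a finite sum $\sum_jg_j(p)f_j(r)$ with $f_j,g_j\in C_c(\E)$. There $g(p)^*f(pr)$ is within $\eps\|g\|_\infty$ of $\sum_j\ip{g(p)}{g_j(p)}f_j(r)$. So it is continuous in $(p,r)$, and it has compact support by (H1). This proves the last assertion. By extension of sections, it also shows that $\eta^*f$ is elementary whenever $f$ is.

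Now let $f$ have carrier $C$ and let $\eta\in\E_p$. Then $\eta f$ and $f\eta$ are elementary with carriers $pC$ and $Cp$. Let $\eta_i\to\eta$ with $\eta_i\in\E_{p_i}$, and let $h\in C_c(\E)$ agree with $\eta f$ on $pC$. By compactness, $\sup_{r\in C}\|\eta_if(r)-h(p_ir)\|\to0$. Thus $\eta_if-1_{p_iC}h\to0$ in $L^t(\E)$, while $1_{p_iC}h\to\eta f$ by Lemma~\ref{lem:haar}(1). The argument for $f\eta$ is the same.
\end{proof}

\subsection{The Fock representation}
The \emph{Fock space} $\E^+$ is the Hilbert $A$-module obtained by completing $C_c(\E)$ for $\ip{f}{g}=\int\ip{f(p)}{g(p)}\,dp$. The space $L^2(\E)$ maps contractively into it. A bounded Borel function on $P$ acts on $\E^+$ by multiplication, and we denote this operator by the same letter. Put $Q_p=1_{pP}$.

By (H2), $\psi(\eta)f=\eta f$ defines an adjointable operator on $\E^+$ with adjoint $f\mapsto\eta^*f$. We have $\psi(\eta)\psi(\xi)=\psi(\eta\xi)$, and $\psi(\eta)^*\psi(\xi)=\psi(\ip{\eta}{\xi})$ if $\eta$ and $\xi$ lie in the same fibre. The approximation in the last proof and a partition of unity show that $\psi(\E_p)\E^+$ has dense span in $Q_p\E^+$. By Lemma~\ref{lem:cont} the integral
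\begin{equation}\label{eq:int}
\psi(g)=\int\psi(g(p))\,dp
\end{equation}
converges $*$-strongly for elementary $g$, and it extends to a contraction $L^1(\E)\to\B(\E^+)$.

\begin{defn}
The \emph{tensor algebra} $\T^+=\T_\lambda(\E)^+$ is the closure of $\psi(L^1(\E))$. The \emph{Toeplitz algebra} $\T=\T_\lambda(\E)$ is the $\Cst$-algebra it generates.
\end{defn}

For a submonoid of a discrete group these are the algebras of \cite{Seh22}.

\begin{lem}\label{lem:fock}
\begin{enumerate}
\item $\T^+$ is an algebra, and it has a contractive approximate identity $(e_i)$ that converges strongly to $1$ on $\E^+$.
\item Each $\psi(\eta)$ is a multiplier of $\T^+$ and of $\T$. The map $\psi\colon\E\to M(\T)$ is strictly continuous, so \eqref{eq:int} converges strictly.
\item An elementary section $f$ with carrier $C$ lies in the closed span of the spaces $\psi(f(r))\E^+$, $r\in C$.
\end{enumerate}
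\end{lem}

\begin{proof}
Let $f$ be elementary. For $\eta\in\E_p$, (H2) gives $\psi(\eta)\psi(f)=\psi(\eta f)$ and $\psi(f)\psi(\eta)=\Delta(p)^{-1}\psi(f\eta)$. For $g\in C_c(\E)$ the integrals
\[
g*f=\int g(p)f\,dp,\qquad f*g=\int\Delta(p)^{-1}fg(p)\,dp
\]
converge in $L^1(\E)$ and $L^2(\E)$ by Lemma~\ref{lem:cont}. Their images under $\psi$ are $\psi(g)\psi(f)$ and $\psi(f)\psi(g)$. Hence $\T^+$ is an algebra.

Extend a contraction $a\in A$ to a continuous section $\tilde a$ bounded by $1$. Let $g=\chi\tilde a$, where $\chi\in C_c(P)$ is nonnegative with integral $1$. As the support of $\chi$ shrinks to $e$, we have $g*f\to af$ and $f*g\to fa$ in both norms. As $a$ runs through an approximate identity, $af$ and $fa$ converge uniformly to $f$, by nondegeneracy and compactness. So there is a net $(g_i)$ in $C_c(\E)$, of $L^1$-norm at most $1$, with $g_i*f\to f$ and $f*g_i\to f$ in both norms for all elementary $f$. Then $e_i=\psi(g_i)$ satisfies (1).

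Since $(e_i)$ is an approximate identity for $\T$, part (2) follows from the norm continuity of $\eta\mapsto\psi(\eta)e_i\in\T^+$ and $\eta\mapsto e_i\psi(\eta)\in\T^+$.

Finally, $f*g=\int_C\psi(f(r))g\,dr$ in $\E^+$, because both sides have inner product $\iint\ip{h(rp)}{f(r)g(p)}\,dr\,dp$ with $h\in C_c(\E)$. Taking $g=g_i$ gives (3).
\end{proof}

For $\xi\in\E_r$, right multiplication $f\mapsto f\xi$ extends to a bounded linear map $\zeta\mapsto\zeta\xi$ on $\E^+$. By (H2) and associativity,
\begin{equation}\label{eq:right}
\ip{\zeta\xi}{\zeta\xi}=\Delta(r)\ip{\xi}{\ip{\zeta}{\zeta}\xi},\qquad a(\zeta\xi)=(a\zeta)\xi\quad(a\in\T^+).
\end{equation}

\section{Stable vectors and the covariance algebra}\label{sec:stable}

In this section we construct the reduced covariance algebra and show that it contains $\T^+$ completely isometrically. We call a real function $m$ on $P$ \emph{increasing} if $m(ry)\geq m(r)$ for all $r,y\in P$.

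\begin{defn}
A \emph{height} is a bounded increasing function $m\colon P\to[0,\infty)$ such that $p\mapsto m(p\,\cdot)$ is continuous from $P$ to $\ell^\infty(P)$. We denote the set of heights by $\fM$.

A vector $\xi\in\E_r$ is \emph{$m$-stable} if
\[
m(ry)\leq m(r)+1\quad\text{for every }y\in P\text{ with }\xi\E_y\neq\{0\}.
\]
Let $\E^+_m$ be the closed span in $\E^+$ of the elementary sections whose values are all $m$-stable. For $b\in\B(\E^+)$ put $\|b\|_m=\|b|_{\E_m^+}\|$.
\end{defn}

Heights are continuous, and $\fM$ is closed under sums, positive multiples and the translations $m\mapsto m(p\,\cdot)$. Write $m\preceq m'$ if $m'-m$ is increasing. This directs $\fM$. If $m\preceq m'$, then $m'$-stable vectors are $m$-stable, so the submodules $\E_m^+$ decrease.

For $m\in\fM$ and $s\in P$, let $m^s(r)=m(s^{-1}r)$ if $r\in sP$, and $m^s(r)=0$ otherwise. For compact $K\subset P$ set
\[
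m^K(r)=\int_Km^s(r)\,ds,\qquad m_K(r)=\mu\{s\in K:r\in sP\}.
\]
The second function is the special case of the first with constant height $1$.

\begin{lem}\label{lem:height}
The functions $m^K$ and $m_K$ are heights.
\end{lem}

\begin{proof}
Each $m^s$ is increasing, so $m^K$ is bounded and increasing. Left cancellation gives $m^{xs}(xr)=m^s(r)$, and hence $m^K(r)=m^{xK}(xr)$ for $x\in P$. Let $U$ be a compact neighbourhood of $e$. For $p$ near $p_0$, Lemma~\ref{lem:haar}(2) provides $x,x_0\in U$ with $xp=x_0p_0$. Then for every $r$,
\[
|m^K(pr)-m^K(p_0r)|=|m^{xK}(xpr)-m^{x_0K}(xpr)|\leq\|m\|_\infty\|1_{xK}-1_{x_0K}\|_1 .
\]
By Lemma~\ref{lem:haar}(1), the right side is small when $U$ is small.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $m\in\fM$, let $K\subset P$ be compact and let $\eps>0$.
\begin{enumerate}
\item There is $m'\in\fM$ such that $\eta\xi$ is $m$-stable whenever $p\in K$, $\eta\in\E_p$ and $\xi$ is $m'$-stable.
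\item There are $m'\in\fM$ and a compact set $L\subset K$ with $\mu(K\setminus L)<\eps$ such that $\eta^*\xi$ is $m$-stable whenever $p\in L$, $\eta\in\E_p$ and $\xi\in\E_{pr}$ is $m'$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $p_1,\dots,p_k\in K$ such that each $m(p\,\cdot)$ with $p\in K$ is within $1/4$ of some $m(p_j\,\cdot)$. Put $m'=2\sum_jm(p_j\,\cdot)$. Let $\xi\in\E_r$ be $m'$-stable and suppose $\eta\xi\E_y\neq\{0\}$. Then $\xi\E_y\neq\{0\}$, so $m(p_jry)-m(p_jr)\leq1/2$ for all $j$. Hence $m(pry)-m(pr)\leq1$.

For (2), choose a compact neighbourhood $U$ of $e$ with $\|m(u\,\cdot)-m\|_\infty\leq1/4$ for $u\in U$. By Lemma~\ref{lem:haar}(3) there are $c>0$ and a compact set $L\subset K$ with $\mu(K\setminus L)<\eps$ and $\kappa\geq c$ on $L$. Put $m'=2c^{-1}m^K$. Suppose $(\eta^*\xi)\E_y\neq\{0\}$, so that $\xi\E_y\neq\{0\}$, and assume that $d=m(ry)-m(r)>1$. If $p=su$ with $s\in K$ and $u\in U$, then
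\[
m^s(pry)-m^s(pr)=m(ury)-m(ur)\geq d-\tfrac12 .
\]
For all other $s\in K$ the left side is nonnegative. Thus $m'(pry)-m'(pr)\geq2d-1>1$, contradicting the stability of $\xi$.
\end{proof}

In examples it is convenient to use only some of the heights.

\begin{defn}
A directed subset $\fN\subset\fM$ is \emph{admissible} if:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item for every compact $K\subset P$ and $n\geq1$ there is $m\in\fN$ with $nm_K\preceq m$;
\item for all $x\in\T$, $m\in\fN$ and $\eps>0$ there are $m'\in\fN$ and $x'\in\B(\E^+)$ with $\|x-x'\|\leq\eps$ and $x'\E^+_{m'}\subset\E^+_m$.
\end{enumerate}
\end{defn}

The operators $x$ satisfying (A2) form a closed algebra. So it suffices to check (A2) for $\psi(g)$ and $\psi(g)^*$ with $g\in C_c(\E)$. Lemma~\ref{lem:transfer}, with $K$ the support of $g$, shows that \emph{$\fM$ is admissible}: take $x'=\psi(g)$ and $x'=\psi(1_Lg)^*$, respectively.

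The next lemma produces stable vectors on which a given matrix over $\T^+$ almost attains its norm.

\begin{lem}\label{lem:norming}
Let $a\in\Mat_n(\T^+)$ and $0<t<\|a\|$. There is a column $f=(f_j)\in C_c(\E)^n$ with the following property. For every $m\in\fM$ there are $r\in P$ and $\xi\in\E_r$ of norm one such that all the vectors $f_j(p)\xi$ are $m$-stable and
\[
\|f\xi\|\leq\Delta(r)^{1/2},\qquad\|a(f\xi)\|\geq t\Delta(r)^{1/2}.
\]
\end{lem}

\begin{proof}
Choose $f$ with $\|f\|\leq1$ and $\|af\|>t$ in $(\E^+)^n$. Put $c=\ip{af}{af}$ and $d=(c-t^2)_+$, so that $d$ is a nonzero element of $A$. Given $m$, take $m'$ from Lemma~\ref{lem:transfer}(1) for the union of the supports of the $f_j$. The set $S=\{r\in P:d\E_r\neq\{0\}\}$ contains $e$. Choose $r\in S$ with $m'(r)\geq\sup_Sm'-1$, and choose $\xi\in d\E_r$ of norm one.

If $\xi\E_y\neq\{0\}$, then $ry\in S$, and so $m'(ry)\leq m'(r)+1$. Thus $\xi$ is $m'$-stable and each $f_j(p)\xi$ is $m$-stable. Since $d(c-t^2)d\geq0$, we have $\ip{\xi}{c\xi}\geq t^2\ip{\xi}{\xi}$. Both inequalities now follow from \eqref{eq:right}.
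\end{proof}

\begin{prop}\label{prop:seminorm}
Let $\fN$ be admissible. Then $N(b)=\inf_{m\in\fN}\|b\|_m$ is a $\Cst$-seminorm on $\T$, and its kernel is a boundary ideal for $\T^+$.
\end{prop}

\begin{proof}
The infimum is the limit of a decreasing net, so $N$ is a seminorm. With the notation of (A2), for $m''\succeq m'$ we have
\[
\|bx\|_{m''}\leq\|b\|_m(\|x\|_{m''}+\eps)+\eps\|b\|.
\]
Hence $N(bx)\leq N(b)N(x)$. From $\|b\zeta\|^2\leq\|\zeta\|\|b^*b\zeta\|$ we obtain
\[
N(b)^2\leq N(b^*b)\leq N(b^*)N(b).
\]
It follows that $N(b^*)=N(b)$ and $N(b^*b)=N(b)^2$.

Let $a\in\Mat_n(\T^+)$, $0<t<\|a\|$ and $x\in\Mat_n(\ker N)$. The columns $f\xi$ of Lemma~\ref{lem:norming} lie in $(\E_m^+)^n$. Applying $a+x$ to them gives $\|a+x\|\geq t-\sum_{i,j}\|x_{ij}\|_m$ for every $m\in\fN$. Thus $\|a+x\|\geq\|a\|$.
\end{proof}

\begin{defn}
Let $J=\{b\in\T:\inf_{m\in\fM}\|b\|_m=0\}$. The \emph{reduced covariance algebra} of $\E$ is $A\times_{\E,\lambda}P=\T/J$.
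\end{defn}

\section{On completely positive maps that fix the tensor algebra}\label{sec:cp}

Represent $A$ faithfully and nondegenerately on a Hilbert space $H_0$. Let $\Hi=\E^+\otimes_AH_0$, and let $\Hi_m$ be the closed span of the vectors $\zeta\otimes h$ with $\zeta\in\E^+_m$. We regard $\B(\E^+)$ as a subalgebra of $\B(\Hi)$. Since $A$ acts faithfully,
\begin{equation}\label{eq:local}
\|b\|_m\leq\|b|_{\Hi_m}\|\qquad(b\in\B(\E^+)).
\end{equation}

Throughout this section $\Phi\colon\B(\Hi)\to\B(\Hi)$ is a unital completely positive map that fixes $\T^+$ pointwise. It need not be normal. We write $\Phi=V^*\sigma(\cdot)V$, where $\sigma$ is a unital representation on a Hilbert space $\Ki$ and $V\colon\Hi\to\Ki$ is an isometry. Set
\[
D(b)=\sigma(b)V-Vb\qquad(b\in\B(\Hi)).
\]
We shall prove that $D(b)$ is asymptotically zero on the spaces $\Hi_m$ for every $b\in\T$.

Let $\Ki_0$ be the closed span of $\sigma(\T)\Ki$. It reduces $\sigma(M(\T))$, and on $\Ki_0$ the representation $\sigma$ takes bounded strictly convergent nets to $*$-strongly convergent nets.

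\begin{lem}\label{lem:intertwine}
We have $V\Hi\subset\Ki_0$, and $D$ vanishes on $\psi(\E)$ and on $\T^+$.
\end{lem}

\begin{proof}
For $\zeta\in\Hi$,
\[
\|\sigma(e_i)V\zeta-V\zeta\|^2\leq2\|\zeta\|^2-2\operatorname{Re}\ip{\zeta}{e_i\zeta}\to0 .
\]
So $V\Hi\subset\Ki_0$. Since $\psi(\xi)e_i\in\T^+$, we also obtain $\Phi(\psi(\xi))=\psi(\xi)$ for all $\xi\in\E$. Applying this to $\ip{\xi}{\xi}$ gives
\[
\|\sigma(\psi(\xi))V\zeta\|=\|\psi(\xi)\zeta\|=\|V^*\sigma(\psi(\xi))V\zeta\|.
\]
Hence $\sigma(\psi(\xi))V\zeta\in V\Hi$, and so $D(\psi(\xi))=0$. Integration gives the claim for $\T^+$.
\end{proof}

\begin{lem}\label{lem:spectral}
For every $m\in\fM$ we have $\|D(m)|_{\Hi_m}\|\leq3$.
\end{lem}

\begin{proof}
For an integer $j\geq0$ let $S_j=m^{-1}([j,j+1))$, and let $\mathcal L_j$ be the spectral subspace of $\sigma(m)$ for $[j,j+2]$. Given $\zeta\in\Hi_m$, put $\zeta_j=1_{S_j}\zeta$. Then $\zeta=\sum_j\zeta_j$ is a finite orthogonal sum. We claim that $V\zeta_j\in\mathcal L_j$.

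If $f$ is elementary, then $1_{S_j}f$ is a limit of restrictions of $f$ to compact subsets of $S_j$. So by Lemma~\ref{lem:fock}(3), $\zeta_j$ lies in the closed span of the spaces $\psi(\xi)\Hi$, where $r\in S_j$ and $\xi\in\E_r$ is $m$-stable. For such a vector, $\xi\E_y\neq\{0\}$ implies $j\leq m(ry)\leq j+2$. Thus $\chi(m)\psi(\xi)=0$ for every continuous function $\chi$ vanishing on $[j,j+2]$. By Lemma~\ref{lem:intertwine},
\[
\chi(\sigma(m))V\psi(\xi)=\sigma\big(\chi(m)\psi(\xi)\big)V=0 .
\]
This proves the claim. Now write
\[
D(m)\zeta=\sum_j(\sigma(m)-j-1)V\zeta_j-V\sum_j(m-j-1)\zeta_j .
\]
In each sum the $j$th term has norm at most $\|\zeta_j\|$. The terms of the second sum are orthogonal. The $j$th term of the first lies in $\mathcal L_j$, and $\mathcal L_j\perp\mathcal L_k$ for $|j-k|\geq3$. Grouping by residues modulo $3$ gives $\|D(m)\zeta\|\leq(\sqrt3+1)\|\zeta\|$.
\end{proof}

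The constant does not depend on $m$, so the estimate improves under scaling. The next lemma transfers it to adjoints of creation operators.

\begin{lem}\label{lem:defect}
Let $g\in C_c(\E)$ be bounded by $1$ and supported in the compact set $K$. Then
\[
\|D(\psi(g)^*)\zeta\|^2\leq\mu(K)\,\ip{\zeta}{(\Phi(m_K)-m_K)\zeta}\qquad(\zeta\in\Hi).
\]
\end{lem}

\begin{proof}
Let $Q'_p$ be the projection onto the closed span of $\sigma(\psi(\E_p))\Ki_0$. By Lemma~\ref{lem:intertwine}, $Q'_pVQ_p=VQ_p$. For $\eta,\xi\in\E_p$ the same lemma gives
\[
D(\psi(\eta)^*)\psi(\xi)=D(\psi(\ip{\eta}{\xi}))=0.
\]
So $D(\psi(\eta)^*)Q_p=0$. Since $\psi(\eta)^*(1-Q_p)=0$, it follows that
\[
D(\psi(\eta)^*)\zeta=\sigma(\psi(\eta))^*Q'_pV(1-Q_p)\zeta .
\]
The vector $Q'_pV\zeta$ is the orthogonal sum of $VQ_p\zeta$ and $Q'_pV(1-Q_p)\zeta$. Therefore
\begin{equation}\label{eq:pointwise}
\|D(\psi(g(p))^*)\zeta\|^2\leq\|Q'_pV\zeta\|^2-\|Q_p\zeta\|^2 .
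\end{equation}
By Fubini's theorem, $\int_KQ_p\,dp=m_K$ weakly on $\Hi$. We next show that
\begin{equation}\label{eq:dominate}
\int_K\|Q'_pV\zeta\|^2\,dp\leq\ip{\zeta}{\Phi(m_K)\zeta}.
\end{equation}

Let $X$ be the Hilbert $C(K,A)$-module of continuous sections of $\E$ over $K$. For a nonempty finite set $\alpha\subset X$, put $s_\alpha=\sum_{x\in\alpha}\theta_{x,x}$, where $\theta_{x,x}$ is the usual rank-one operator. The operators $s_\alpha(|\alpha|^{-1}+s_\alpha)^{-1}$ form an increasing approximate identity for the compact operators on $X$. Each is a finite sum $\sum_k\theta_{h_k,h_k}$, with the $h_k$ obtained by applying $(|\alpha|^{-1}+s_\alpha)^{-1/2}$ to the elements of $\alpha$. Evaluation at $p\in K$ gives an increasing approximate identity for the compact operators on $\E_p$. Set
\[
c_\alpha(p)=\sum_k\psi(h_k(p))\psi(h_k(p))^* .
\]
Then $0\leq c_\alpha(p)\leq Q_p$, and $\sigma(c_\alpha(p))$ increases to $Q'_p$ on $\Ki_0$.

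The map $p\mapsto c_\alpha(p)\in M(\T)$ is strictly continuous, and its integral $c_\alpha$ over $K$ satisfies $c_\alpha\leq m_K$. As $V\zeta\in\Ki_0$,
\[
\int_K\ip{V\zeta}{\sigma(c_\alpha(p))V\zeta}\,dp=\ip{\zeta}{\Phi(c_\alpha)\zeta}\leq\ip{\zeta}{\Phi(m_K)\zeta}.
\]
The integrands form an increasing net of continuous functions on $K$. Monotone convergence holds for such nets because $\mu$ is a Radon measure, and it gives \eqref{eq:dominate}.

Finally, $D(\psi(g)^*)\zeta=\int_KD(\psi(g(p))^*)\zeta\,dp$. The Cauchy--Schwarz inequality, \eqref{eq:pointwise} and \eqref{eq:dominate} complete the proof.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\fN$ be admissible. Then $\inf_{m\in\fN}\|D(b)|_{\Hi_m}\|=0$ for all $b\in\T$.
\end{prop}

\begin{proof}
The elements $b\in\T$ with this property form a closed subspace $\mathcal B$, which contains $\T^+$ by Lemma~\ref{lem:intertwine}. Let $g$ and $K$ be as in Lemma~\ref{lem:defect}. We have $\Phi(m_K)-m_K=n^{-1}V^*D(nm_K)$. So Lemmas~\ref{lem:spectral} and~\ref{lem:defect} give
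\[
\|D(\psi(g)^*)\zeta\|^2\leq3n^{-1}\mu(K)\|\zeta\|^2\qquad(\zeta\in\Hi_{nm_K}).
\]
Hence $\psi(g)^*\in\mathcal B$ by (A1).

It remains to see that $\mathcal B$ is an algebra. Let $b,x\in\mathcal B$, and note that $D(bx)=\sigma(b)D(x)+D(b)x$. With the notation of (A2), for $m''\succeq m'$ we obtain
\[
\|D(bx)|_{\Hi_{m''}}\|\leq\|b\|\,\|D(x)|_{\Hi_{m''}}\|+\|D(b)|_{\Hi_m}\|(\|x\|+\eps)+2\eps\|b\|.
\]
Taking the infimum over $m''$, and then over $\eps$ and $m$, shows that $bx\in\mathcal B$.
\end{proof}

\section{The main theorem}

The two preceding sections bound the norm of the envelope from opposite sides.

\begin{thm}\label{thm:main}
Let $P$ be a Haar monoid and let $\E$ be a continuous product system over $P$ with coefficient $\Cst$-algebra $A$. Then $J$ is the Shilov ideal for $\T_\lambda(\E)^+$, so that canonically
\[
\Cenv(\T_\lambda(\E)^+)\cong A\times_{\E,\lambda}P .
\]
Moreover, let $q\colon\T_\lambda(\E)\to\Cenv(\T_\lambda(\E)^+)$ be the quotient map. For $\fN=\fM$, and for every other admissible set $\fN$,
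\begin{equation}\label{eq:formula}
\|q(b)\|=\inf_{m\in\fN}\|b\|_m=\inf_{m\in\fN}\|b|_{\Hi_m}\|\qquad(b\in\T_\lambda(\E)).
\end{equation}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:seminorm}, $\inf_{m\in\fN}\|b\|_m$ is the norm of $b$ modulo a boundary ideal. That ideal lies in $\ker q$. Together with \eqref{eq:local} this gives
\[
\|q(b)\|\leq\inf_{m\in\fN}\|b\|_m\leq\inf_{m\in\fN}\|b|_{\Hi_m}\|.
\]

The map $q(a)\mapsto a$ is completely isometric from $q(\T^+)$ into $\B(\Hi)$. Adjoin units if $\T^+$ is not unital. By Arveson's extension theorem this map extends to a unital completely positive map $\Theta$ on the envelope, or on its unitisation. A second application extends $\Theta\circ q$ to a unital completely positive map $\Phi$ on $\B(\Hi)$. Then $\Phi$ fixes $\T^+$, and $\|\Phi(b)\|\leq\|q(b)\|$ for $b\in\T$. Proposition~\ref{prop:rigid} yields
\[
\inf_{m\in\fN}\|b|_{\Hi_m}\|\leq\|\sigma(b)V\|=\|\Phi(b^*b)\|^{1/2}\leq\|q(b)\|.
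\]
This proves \eqref{eq:formula}. Taking $\fN=\fM$ gives $\ker q=J$.
\end{proof}

We now explain how this contains \cite[Theorem~5.1]{Seh22}. Let $P$ be a closed submonoid with dense interior of a locally compact group $G$, with left Haar measure $\mu$. The formula $m_K(r)=\mu\{s\in K:r\in sP\}$ then makes sense for every compact $K\subset G$.

Let $u$ be the universal representation of $G$, acting on $H_u$. Let $W$ be the unitary on $\Hi\otimes H_u$ that acts as $u_r$ on the fibre over $r\in P$. Then $\delta(b)=W(b\otimes1)W^*$ satisfies
\[
\delta(\psi(g))=\int\psi(g(p))\otimes u_p\,dp\in M(\T\otimes\Cst(G)).
\]
By a partition of unity, multiplying $\delta(\T^+)$ on either side by $1\otimes\Cst(G)$ gives a total subset of $\T^+\otimes\Cst(G)$. The coaction identity holds on generators. So $\delta$ is a nondegenerate coaction in the sense of \cite[Appendix~A]{EKQR}, the \emph{gauge coaction}. Recall that a coaction $\gamma$ is \emph{normal} if $(\id\otimes\lambda)\circ\gamma$ is injective, where $\lambda$ is the left regular representation.

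\begin{cor}\label{cor:group}
Let $P\subset G$ be as above.
\begin{enumerate}
\item The heights $nm_K$, with $n\geq2$ and $K\subset G$ compact, form an admissible set.
\item The gauge coaction descends to a normal coaction on $\Cenv(\T^+)$. Hence the envelope is also the smallest $\Cst$-algebra with a coaction that is generated by an equivariant completely isometric copy of $\T^+$.
\item If $G$ is discrete, then $\Cenv(\T^+)$ is the reduced cross sectional algebra of the Fell bundle of Sehnem's covariance algebra $A\times_\E P$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $m_K(pr)=m_{p^{-1}K}(r)$, so $m_K$ is a height. Also $nm_K\preceq n'm_{K'}$ when $n\leq n'$ and $K\subset K'$. This gives directedness and (A1). If $g\in C_c(\E)$ is supported in the compact set $L$, the same two facts give
\[
\psi(g)\E^+_{nm_{L^{-1}K}}\subset\E^+_{nm_K},\qquad\psi(g)^*\E^+_{nm_{LK}}\subset\E^+_{nm_K}.
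\]
So (A2) holds, proving (1).

For (2), let $b\in J$ and let $x=(\id\otimes\omega)(\delta(b))\in M(\T)$, where $\omega$ is the vector functional given by two unit vectors of $H_u$. The space $\Hi_m$ is invariant under multiplication operators, so $\Hi_m\otimes H_u$ reduces $W$. Thus $\|x|_{\Hi_m}\|\leq\|b|_{\Hi_m}\|$, and \eqref{eq:formula} gives $\T x\subset J$. Since slice maps separate points, $(q\otimes\id)(\delta(b))=0$. So $\delta$ descends.

Normality follows from a form of Fell's absorption principle. Let $\rho$ be a nondegenerate representation of $\T$ on $H_\rho$ whose extension to $M(\T)$ is faithful on $\psi(A)$. Send $f\otimes v$ to the function $p\mapsto\rho(\psi(f(p)))v$, extended by zero outside $P$. This defines an isometry $\E^+\otimes_AH_\rho\to L^2(G,H_\rho)$ that intertwines $\psi(\xi)\otimes1$ with $\rho(\psi(\xi))\otimes\lambda_p$ for $\xi\in\E_p$. Hence $(\rho\otimes\lambda)\circ\delta$ is completely isometric on $\T^+$, and
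\begin{equation}\label{eq:fell}
\ker\big((\rho\otimes\lambda)\circ\delta\big)\subset J .
\end{equation}
If $0\neq a\in A$, then $0\neq\psi(a)e_i\in\T^+$ for some $i$. So \eqref{eq:fell} applies to any nondegenerate $\rho$ with kernel $J$. The descended map is therefore injective and normal.

For (3), let $F\subset G$ be finite and $n\geq2$. A vector $\xi\in\E_r$ is $nm_F$-stable exactly when $\ip{\xi}{\xi}$ annihilates $\E_y$ whenever $r\notin sP$ and $ry\in sP$ for some $s\in F$. Thus $\E^+_{nm_F}$ is the module $\E_F$ of \cite[Section~4]{Seh22}. The norm on the unit fibre of $A\times_\E P$ is the limit of the norms on these modules \cite[Lemma~4.2]{Seh22}. By \eqref{eq:formula} it agrees with the norm on the unit fibre of the envelope. By the $\Cst$-identity the two Fell bundles are canonically isomorphic. The coaction on the envelope is normal, so its conditional expectation is faithful, and the envelope is the reduced cross sectional algebra \cite[Chapter~19]{Exel}.
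\end{proof}

When $\E$ is faithful, stability of a nonzero vector depends only on its degree. Then $\E^+_m=1_{Z_m}\E^+$, where $Z_m$ is the closed right ideal $\{r\in P:\sup_ym(ry)\leq m(r)+1\}$. We give two cases in which the formula becomes particularly simple.

\begin{cor}
Let $\E$ be faithful, and suppose that any two principal right ideals of the Haar monoid $P$ meet. Then $\|q(b)\|=\inf_{p\in P}\|bQ_p\|$ for all $b\in\T$.
\end{cor}

\begin{proof}
If $m(p)\geq\sup m-1$, then $pP\subset Z_m$. Conversely, given $p$, choose a compact set $K\subset pP$ of positive measure. By Fubini's theorem $m_K$ is not zero, so $nm_K(r_0)>1$ for some $r_0$ and $n$. If $r\notin pP$, then $m_K(r)=0$, while $rP$ meets $r_0P$. Hence $Z_{nm_K}\subset pP$. Now apply \eqref{eq:formula}.
\end{proof}

\begin{ex}
Let $P$ consist of the matrices in $\mathrm{SL}_2(\mathbb R)$ with nonnegative entries, and let $\vartheta(r)$ be the angle between the columns of $r$. For every faithful $\E$ over $P$,
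\[
\|q(b)\|=\lim_{\eps\to0}\|b\,1_{\{\vartheta\leq\eps\}}\|.
\]
Indeed, $m=\eps^{-1}(\pi/2-\vartheta)$ is a height with $Z_m=\{\vartheta\leq\eps\}$, which gives one inequality. If $ry\in sP$ and $r\notin sP$, then the cone spanned by the columns of $r$ contains a column of $s$. Within a compact set $K$, the measure of such $s$ tends to zero with $\vartheta(r)$. So each $Z_{nm_K}$ contains some $\{\vartheta\leq\eps\}$, and Corollary~\ref{cor:group}(1) gives the other inequality.
\end{ex}

\begin{rem}
Theorem~\ref{thm:main} fails without right cancellation. The discrete monoid $P=\langle v,x\mid v^2=e,\ vx=x\rangle$ is left cancellative. For $\E_p=\mathbb C$ and $m=2\cdot1_{xP}$ we have $\E^+_m=\ell^2(xP)$. The nonzero element $\psi(v)-1$ of $\T^+$ vanishes on this space.
\end{rem}

\section{On co-universal properties of the $\Cst$-envelope}\label{sec:co-universal}

In this section $P$ is a discrete cancellative monoid. A \emph{representation} of $\E$ in a $\Cst$-algebra is a multiplicative map $\pi$ that is linear on fibres and satisfies $\pi(\eta)^*\pi(\xi)=\pi(\ip{\eta}{\xi})$ for $\eta,\xi$ in the same fibre. Let $\T_0^+$ be the linear span of $\psi(\E)$. It is the algebraic direct sum of the spaces $\psi(\E_p)$, so $\pi$ induces a homomorphism $\hat\pi$ on $\T_0^+$.

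The definition of the envelope provides a map from $\Cst(\pi)$ onto $\Cenv(\T^+)$ when $\hat\pi$ is completely isometric. The proof of \cite[Theorem~5.1]{Seh22} likewise uses matrices of all sizes. We show that scalar norms suffice, and that the lower bound may have any positive constant.

\begin{thm}\label{thm:banach}
Let $\E$ be a product system over a discrete cancellative monoid, and let $\pi$ be a representation of $\E$. Suppose that there is $c>0$ with $\|\hat\pi(a)\|\geq c\|a\|$ for all $a\in\T_0^+$. Suppose also that one of the following holds:
\begin{enumerate}
\item $\hat\pi$ is contractive;
\item $\pi(\E_p)^*\pi(\xi)=\{0\}$ whenever $p\in P$ and $\xi\in\E$ satisfy $Q_p\psi(\xi)=0$.
\end{enumerate}
Then there is a surjective $*$-homomorphism $\rho\colon\Cst(\pi)\to\Cenv(\T^+)$ with $\rho\circ\pi=q\circ\psi$.
\end{thm}

\begin{proof}
We first show that (1) implies (2). Let $\eta\in\E_p$ and $Q_p\psi(\xi)=0$, so that $\psi(\eta)^*\psi(\xi)=0$. Put $h=\ip{\xi}{\xi}+\ip{\eta}{\eta}$ and $d=(h+\eps)^{-1/2}$ in the unitisation of $A$. For $|z|=1$ we have $\|\psi(\eta d)+z\psi(\xi d)\|^2=\|dhd\|\leq1$. By (1) the same bound holds for $\pi$, which means that
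\[
\pi(h)+2\operatorname{Re}\big(z\pi(\eta)^*\pi(\xi)\big)\leq\pi(h)+\eps .
\]
As $z$ and $\eps>0$ are arbitrary, $\pi(\eta)^*\pi(\xi)=0$.

Now assume (2). Let $t$ be the universal representation of $\E$, and let $\tilde\psi$ and $\tilde\pi$ be the $*$-homomorphisms of $\Cst(t)$ induced by $\psi$ and $\pi$. We claim that for each word $w$ in $t(\E)\cup t(\E)^*$ there is a height $m$ with the following property: for every $m$-stable $\xi$ there is $\xi'\in\E$ such that
\[
\tilde\psi(w)\psi(\xi)=\psi(\xi'),\qquad\tilde\pi(w)\pi(\xi)=\pi(\xi').
\]
This is clear for the empty word. Suppose that $m$ works for $w$, and let $\eta\in\E_p$. Then $m(p\,\cdot)$ works for $wt(\eta)$. For $wt(\eta)^*$ take $m'=m^p+2\cdot1_{pP}$, and let $\xi\in\E_r$ be $m'$-stable. If $r\in pP$, then $t(\eta)^*t(\xi)=t(\eta^*\xi)$ and $\eta^*\xi$ is $m$-stable. If $r\notin pP$, then $\xi\E_y=\{0\}$ whenever $ry\in pP$. So $Q_p\psi(\xi)=0$, and by (2) we may take $\xi'=0$. The claim follows by induction.

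Let $b\in\ker\tilde\pi$ and $\eps>0$, and choose a linear combination $b'$ of words with $\|b-b'\|<\eps$. By the claim there is a height $m$ such that, for every $m$-stable $\xi$, the element $a=\tilde\psi(b')\psi(\xi)$ lies in $\T_0^+$ and $\hat\pi(a)=\tilde\pi(b')\pi(\xi)$. Hence $c\|a\|\leq\|\tilde\pi(b'-b)\|\|\xi\|\leq\eps\|\xi\|$, and so
\begin{equation}\label{eq:small}
\|\tilde\psi(b)\psi(\xi)\|\leq(1+c^{-1})\eps\|\xi\|\qquad\text{for all $m$-stable }\xi .
\end{equation}

We deduce that the ideal $I=\tilde\psi(\ker\tilde\pi)$ of $\T$ is a boundary ideal. Let $a\in\Mat_n(\T^+)$, $0<s<\|a\|$ and $x\in\Mat_n(I)$. Take the finitely supported column $f$ given by Lemma~\ref{lem:norming} for $a$ and $s$. For $\zeta\in\E$, regarded as an element of $\E^+$, we have $\|x_{ij}\zeta\|\leq\|x_{ij}\psi(\zeta)\|$; to see this, apply $x_{ij}\psi(\zeta)$ to an approximate identity of $A\subset\E^+$. Given $\eps>0$, \eqref{eq:small} therefore provides a height $m$ with $\|x_{ij}\zeta\|\leq\eps\|\zeta\|$ for all $i,j$ and all $m$-stable $\zeta$. Choose $\xi$ for this $m$ as in Lemma~\ref{lem:norming}. Since $\Delta=1$,
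\[
\|a+x\|\geq\|a(f\xi)\|-\|x(f\xi)\|\geq s-n\eps\sum_{j,p}\|f_j(p)\|.
\]
The column $f$ does not depend on $\eps$, so $\|a+x\|\geq\|a\|$. Thus $I\subset\ker q$, and $q\circ\tilde\psi$ factors through $\tilde\pi$.
\end{proof}

\begin{cor}
Let $\E$ be a product system over a discrete cancellative monoid. For a closed two-sided ideal $I$ of $\T$ the following are equivalent:
\begin{enumerate}
\item $I\subset J$;
\item $\T\to\T/I$ is completely isometric on $\T^+$;
\item $\T\to\T/I$ is bounded below on $\T^+$;
\item $I\cap\T^+=\{0\}$ and $I+\T^+$ is closed.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Theorem~\ref{thm:banach}, applied to the representation of $\E$ in $\T/I$, gives (3)$\Rightarrow$(1). Conditions (3) and (4) are equivalent by the open mapping theorem.
\end{proof}

\begin{rem}
None of the hypotheses of Theorem~\ref{thm:banach} can be omitted.

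The lower bound cannot be weakened to injectivity: restrict the disc algebra to a proper closed arc of the circle.

Some condition such as (1) or (2) is needed. The representation of the free monoid $\mathbb F_2^+$ in $\Cst_\lambda(\mathbb F_2)$ satisfies the lower bound with $c=1$, because $\ell^2(\mathbb F_2^+)$ is an invariant subspace. But its generators are unitaries, so they cannot be mapped to the generators of the envelope $\mathcal O_2$; compare the final remark of \cite{Seh22}.

Finally, the homomorphism must come from a representation of $\E$. The tensor algebra of the graph with two vertices and two parallel edges consists of the operators $\left(\begin{smallmatrix}\alpha&0\\ x&\beta1\end{smallmatrix}\right)$ on $\mathbb C\oplus\mathbb C^2$, and its envelope is $\Mat_3$. Compressing to $\mathbb C\oplus\mathbb Cv$, for all unit vectors $v\in\mathbb C^2$, defines an isometric and completely contractive homomorphism into $C(S^3,\Mat_2)$. No $\Cst$-subalgebra of the latter maps onto $\Mat_3$.
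\end{rem}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, \emph{Continuous analogues of Fock space II: the spectral $\Cst$-algebra}, J. Funct. Anal. \textbf{90} (1990), 138--205.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules---an operator space approach}, Oxford University Press, 2004.

\bibitem{BBD} K. A. Brix, C. Bruce and A. Dor-On, \emph{Normal coactions extend to the $\Cst$-envelope}, arXiv:2309.04817.

\bibitem{DKKLL} A. Dor-On, E. T. A. Kakariadis, E. G. Katsoulis, M. Laca and X. Li, \emph{$\Cst$-envelopes for operator algebras with a coaction and co-universal $\Cst$-algebras for product systems}, Adv. Math. \textbf{400} (2022), 108286.

\bibitem{DK} A. Dor-On and E. G. Katsoulis, \emph{Tensor algebras of product systems and their $\Cst$-envelopes}, J. Funct. Anal. \textbf{278} (2020), 108416.

\bibitem{DT} A. Dor-On and I. Thompson, \emph{The Hao--Ng isomorphism theorem for reduced crossed products}, arXiv:2505.00587.

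\bibitem{EKQR} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn, \emph{A categorical approach to imprimitivity theorems for $\Cst$-dynamical systems}, Mem. Amer. Math. Soc. \textbf{180} (2006), no.~850.

\bibitem{Exel} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, American Mathematical Society, 2017.

\bibitem{FD} J. M. G. Fell and R. S. Doran, \emph{Representations of $*$-algebras, locally compact groups, and Banach $*$-algebraic bundles}, vol.~1, Academic Press, 1988.

\bibitem{Fow} N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{Ham} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{HN} J. Hilgert and K.-H. Neeb, \emph{Lie semigroups and their applications}, Lecture Notes in Mathematics, vol.~1552, Springer, 1993.

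\bibitem{Hir} I. Hirshberg, \emph{$\Cst$-algebras of Hilbert module product systems}, J. Reine Angew. Math. \textbf{570} (2004), 131--142.

\bibitem{Kak} E. T. A. Kakariadis, \emph{Product systems and their representations: an approach using Fock spaces and Fell bundles}, arXiv:2110.09740.

\bibitem{KK} E. G. Katsoulis and D. W. Kribs, \emph{Tensor algebras of $\Cst$-correspondences and their $\Cst$-envelopes}, J. Funct. Anal. \textbf{234} (2006), 226--233.

\bibitem{Mey} R. Meyer, \emph{Adjoining a unit to an operator algebra}, J. Operator Theory \textbf{46} (2001), 281--288.

\bibitem{MR} P. S. Muhly and J. N. Renault, \emph{$\Cst$-algebras of multivariable Wiener--Hopf operators}, Trans. Amer. Math. Soc. \textbf{274} (1982), 1--44.

\bibitem{MS} P. S. Muhly and B. Solel, \emph{Tensor algebras over $\Cst$-correspondences: representations, dilations, and $\Cst$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

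\bibitem{Par} I. A. Paraskevas, \emph{The reduced Hao--Ng isomorphism problem for product systems}, arXiv:2607.17824.

\bibitem{Seh19} C. F. Sehnem, \emph{On $\Cst$-algebras associated to product systems}, J. Funct. Anal. \textbf{277} (2019), 558--593.

\bibitem{Seh22} C. F. Sehnem, \emph{$\Cst$-envelopes of tensor algebras of product systems}, J. Funct. Anal. \textbf{283} (2022), 109707; arXiv:2110.08734.

\end{thebibliography}

\end{document}
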